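\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\g}{{\gamma}}
\newcommand{\G}{{\Gamma}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\proofend}{$\Box$\bigskip}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{On the invariant 2-forms of the bicycle transformation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Bicycle motions and bicycle correspondence} \label{model}

Tabachnikov \cite{Ta} discovered that the bicycle correspondence preserves two
differential 2-forms on the space of closed curves. The purpose of this note is to
derive his theorem from one property of these forms: both are unchanged when curves
slide along themselves with unit speed.

We begin with the definitions. All maps are smooth, $t\in S^1$ is the parameter on a
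closed curve, prime stands for $d/dt$, and the other partial derivatives are denoted by
subscripts. Integrals are taken over $S^1$.

Fix $\ell>0$. Closed curves $\G^+(t)$ and $\G^-(t)$ in $\R^n$ are in the {\it bicycle
correspondence} if the segment $\G^-(t)\G^+(t)$ has length $2\ell$ and its midpoint
always moves in the direction of the segment. Denoting the midpoint by $\g$ and the unit
vector along the segment by $e$, we can write this as
\begin{equation} \label{bike}
\G^{\pm}=\g\pm\ell e,\qquad |e|=1,\qquad \g'=fe,
\end{equation}
where $f(t)$ is a function. We call such a pair $(\g,e)$ a {\it bicycle motion}; $\g$ is
its rear track and $\G^\pm$ are its front tracks. This is the usual description of the
model, see \cite{LT,BLPT}. The rear track is singular at the zeros of $f$, and we make no
assumption about these zeros. The number
$$
L=\int e\cdot\g'\ dt
$$
is the signed length of the rear track, cf.\ \cite{FLT}.

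The proof in \cite{Ta} cuts the rear track at its cusps and parameterizes each arc by
arc length. One then calculates the differentials of the maps $\g\mapsto\G^\pm$,
substitutes them into the forms, recognizes the terms linear in $\ell$ as total
derivatives, and matches the signs of the boundary terms at the cusps. The theorem is
recalled in \cite{BLPT}, and its analogs for centro-affine curves \cite{Ta2} and for
plane polygons \cite{ACT} are also proved by calculation.

Two things in our argument come from \cite{Ta}: the plan of showing that the odd powers
of $\ell$ are absent, and the reason why the cubic term vanishes. The difference is in the
linear terms, which account for nearly all the work there. We do not calculate them. They
are Lie derivatives along $e$, and they vanish by Cartan's formula, because $e$ is a
Hamiltonian field for one form and a null field for the other. For regular curves these
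two facts appear in \cite{Ta} too, as the first step of the filament recursion and as
the description of a kernel, but they are not used there to prove invariance. With this
approach, arc length parameterization, the formula for the differential, and the analysis
of cusps all become unnecessary.

The complete proof is in Section \ref{forms}, and it relies on no result of the papers
cited. The last two sections give other uses of the same argument.

\section{Invariance of the two forms} \label{forms}

For vector fields $u,v$ along a closed curve $\G$, set
$$
\omega(u,v)=\int u'\cdot v\ dt,\qquad \Omega_\G(u,v)=\int\det(\G',u,v)\ dt .
$$
The form $\omega$ makes sense in every $\R^n$, and it is skew-symmetric by integration
by parts. The form $\Omega$, due to Marsden and Weinstein \cite{MW}, requires $n=3$. We
consider them on all smooth maps $S^1\to\R^n$, embedded or not, and we write $\Theta$ for
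either of the two.

The following standard identity says that $\Theta$ is closed. It is Cartan's formula
$\mathcal{L}_X\Theta=d\,(i_X\Theta)$ for $X=\partial/\partial s$.

\begin{lemma} \label{cartan}
If a closed curve $\G$ depends on parameters $s,a,b$, then
\begin{equation} \label{closed}
\partial_s\,\Theta_\G(\G_a,\G_b)=
\partial_a\,\Theta_\G(\G_s,\G_b)-\partial_b\,\Theta_\G(\G_s,\G_a).
\end{equation}
\end{lemma}

\proof
For $\omega$, both sides equal $\omega(\G_{sa},\G_b)+\omega(\G_a,\G_{sb})$. For
$\Omega$, write $[x,y,z]=\det(\G_x,\G_y,\G_z)$. The pull-back of the volume form to the
$(t,s,a,b)$-space is closed, that is,
$$
\partial_s[t,a,b]=\partial_a[t,s,b]-\partial_b[t,s,a]+\partial_t[s,a,b],
$$
and integration over $t$ gives (\ref{closed}).
\proofend

We are ready for Theorem 4 of \cite{Ta}.

\begin{theorem}[Tabachnikov] \label{main}
The form $\omega$ in $\R^n$, for every $n$, and the form $\Omega$ in $\R^3$ are invariant
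under the bicycle correspondence. That is, for every family of bicycle motions with
parameters $a,b$,
$$
\Theta_{\G^+}(\G^+_a,\G^+_b)=\Theta_{\G^-}(\G^-_a,\G^-_b).
$$
\end{theorem}

\proof
Put $\G=\g+se$ and $p(s)=\Theta_\G(\G_a,\G_b)$. We must show that $p(\ell)=p(-\ell)$.

The function $p$ is a polynomial in $s$ of degree at most two. For $\omega$ this is
clear. For $\Omega$, the coefficient of $s^3$ is $\int\det(e',e_a,e_b)\,dt$, and the
three vectors lie in the plane $e^\perp$. So it is enough to show that $dp/ds=0$ at
$s=0$. By (\ref{closed}),
\begin{equation} \label{linear}
\frac{dp}{ds}(0)=\partial_a\,\Theta_\g(e,\g_b)-\partial_b\,\Theta_\g(e,\g_a).
\end{equation}

For $\Omega$, both terms vanish: $\Omega_\g(e,\cdot)=0$, since $\g'$ is proportional to
$e$.

For $\omega$, the same proportionality gives $e_b\cdot\g'=0$, whence
$$
L_b=\int e\cdot\g_b'\ dt=-\omega(e,\g_b),
$$
and similarly for $a$. Thus (\ref{linear}) equals $-L_{ba}+L_{ab}=0$.
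\proofend

In particular, if a branch of the correspondence is a smooth map $T$, then
$T^*\Theta=\Theta$: take an arbitrary 2-parameter family $\G^-$ and let
$\G^+=T(\G^-)$.

\begin{remark} \label{formal}
{\rm One can also state the theorem for solutions of the linearization of (\ref{bike}),
without asking whether they come from families. It remains true in this form. Let
$(u,\xi)$ and $(v,\eta)$ be two such variations of $(\g,e)$. Then $\xi$ and $\eta$ are
orthogonal to $e$, while $u'-f\xi$ and $v'-f\eta$ are proportional to $e$. The polynomial
$\Theta_{\g+se}(u+s\xi,v+s\eta)$ again has no cubic term. Its linear coefficient is
$$
\int(u'\cdot\eta-v'\cdot\xi)\ dt=\int(f\xi\cdot\eta-f\eta\cdot\xi)\ dt=0
$$
for $\omega$, and
$$
\int[\det(e',u,v)+\det(e,f\xi,v)+\det(e,u,f\eta)]\ dt=\int\det(e,u,v)'\ dt=0
$$
for $\Omega$. These two lines, a cusp-free version of the calculation in \cite{Ta}, also
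serve as an independent check of the proof above.
}
\end{remark}

\section{On the sphere and in hyperbolic space} \label{curved}

The linear term was disposed of without using flatness, and so the proof carries over to
constant curvature $K=\pm1$.

Realize the space as the quadric $\langle x,x\rangle=K$ in $\R^{n+1}$, with the Euclidean
scalar product for $K=1$, and with the Lorentzian one for $K=-1$ (taking one sheet). A
bicycle motion consists of a closed curve $\g$ on the quadric and a unit vector field $e$
along it, tangent to the quadric, such that $\g'=fe$. The frame of the bicycle is the
geodesic
$$
\G=c\g+\sigma e,\qquad (c,\sigma)=(\cos s,\sin s)\ \ {\rm or}\ \ (\cosh s,\sinh s),
$$
and the front tracks correspond to $s=\pm\ell$. The forms defined by the covariant
derivative and by the Riemannian volume are
$$
\omega(u,v)=\int\langle u',v\rangle\ dt,\qquad
\Omega_\G(u,v)=\int\det(\G,\G',u,v)\ dt\quad (n=3).
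$$

\begin{theorem} \label{spaceforms}
Theorem \ref{main} holds in spherical and in hyperbolic geometry.
\end{theorem}

\proof
Define $p(s)$ as before. Lemma \ref{cartan} holds with $[x,y,z]$ given by the Riemannian
volume form, and $\G_s=e$ at $s=0$. Hence (\ref{linear}) holds, and its right hand side
vanishes for the same reasons, with $L=\int\langle e,\g'\rangle\,dt$. It suffices to show
that
\begin{equation} \label{quad}
p=Pc^2+Qc\sigma+R\sigma^2
\end{equation}
with $P,Q,R$ independent of $s$, for then $Q=(dp/ds)(0)=0$ and $p$ is even.

For $\omega$, (\ref{quad}) follows from bilinearity. For $\Omega$, let $x$ be one of the
variables $t,a,b$, let $h=\langle\g_x,e\rangle=-\langle\g,e_x\rangle$, and let $\perp$
denote the component orthogonal to both $\g$ and $e$. Then
$$
\G_x=h\,(ce-K\sigma\g)+(c\g_x^\perp+\sigma e_x^\perp).
$$
The span of $\g,e$ and its orthogonal complement are both 2-dimensional. Therefore a
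non-zero term in the expansion of $\G\wedge\G_t\wedge\G_a\wedge\G_b$ contains the first
summand once and the second summand twice. Since
$$
\G\wedge(ce-K\sigma\g)=(c^2+K\sigma^2)\,\g\wedge e=\g\wedge e,
$$
every such term is a quadratic form in $c,\sigma$.
\proofend

It is conjectured in \cite{Ta} that the filament recursion and its relation to the
bicycle transformation persist exactly in the 3-manifolds of constant curvature. Theorem
\ref{spaceforms} supplies the invariance of the forms in these spaces; we do not address
the rest of that conjecture.

\section{Two integrals} \label{integrals}

Returning to $\R^n$, we apply the method to functions in place of 2-forms. This recovers
Theorem 6 of \cite{Ta}, whose original proof also goes through the cusps.

\begin{theorem}[Tabachnikov] \label{AJ}
Each of the quantities
$$
A(\G)=\int\G\wedge\G'\ dt,\qquad J(\G)=\int(\G\cdot\G')\,\G\ dt
$$
takes equal values on two curves in the bicycle correspondence.
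\end{theorem}

\proof
Both $A(\g+se)$ and $J(\g+se)$ are polynomials in $s$ of degree at most two, because the
cubic coefficient of the latter is $\int(e\cdot e')\,e\,dt=0$. Every component of $A$ or
$J$ is the integral of a 1-form $\lambda$ on $\R^n$ over the curve. By Cartan's formula,
its derivative at $s=0$ equals $\int d\lambda(e,\g')\,dt$, which is zero since $\g'=fe$.
So both polynomials are even.
\proofend

\end{document}
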